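\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Ratn}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kzero}{\mathrm{K}_0}
\newcommand{\Kred}{\widetilde{\mathrm K}}
\newcommand{\Coh}{\mathrm H}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Cont}{\mathrm C}
\newcommand{\T}{\mathrm T}
\newcommand{\dt}{\mathrm d_\tau}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Ordered K-theory and the classification of Villadsen algebras}
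\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Villadsen algebras over a fixed connected space, with finite non-zero radius of comparison, are shown to be classified by the ordered $\Kzero$-group and the radius of comparison, unless the reduced K-theory of the space is a non-zero torsion group. This exception cannot be removed, even for finite complexes.
\end{abstract}

\maketitle

\section{Introduction}

A Villadsen algebra of the first type is a simple inductive limit of matrix algebras over the Cartesian powers of a seed space, with connecting maps built from coordinate projections and point evaluations. With the seed $S^2$, such algebras gave the first examples of perforation in the $\Kzero$-group of a simple C*-algebra (\cite{Vill}). With a cube as the seed, they showed that the Elliott invariant is incomplete (\cite{Toms-Ann}).

Their classification was begun by Elliott, Li, and Niu. Suppose that $X$ is connected, finite dimensional, solid (it contains a Euclidean ball of dimension $\dim X$), and K-contractible (its reduced K-theory $\Kred^*(X)$ is zero). Then the Villadsen algebras with seed a power of $X$ and non-zero radius of comparison are determined by $\Kzero$ and the radius of comparison (\cite[Corollary 7.9]{ELN}). Elliott and Niu extended this to arbitrary Bratteli diagrams, under the same conditions on the seed (\cite{EN-II}). Without K-contractibility, the available result (\cite[Theorem 6.1]{ELN}) compares only algebras with identical coordinate projections. So it does not classify the algebras with Villadsen's own seed $S^2$.

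In this paper we drop solidity, replace finite dimensionality by finiteness of the radius of comparison, and admit all seeds with non-torsion K-theory. Throughout, $X$ is a connected metrizable compact space with more than one point, an algebra \emph{over $X$} is one whose seed is a finite power of $X$, and $\Kzero$ is regarded as an order-unit group. The numbers and multiplicities of the coordinate projections, and the point evaluations, are arbitrary.

\begin{thm}[Theorem \ref{main}]\label{intro-1}
Assume that $\Kred^*(X)$ is zero or contains an element of infinite order. Let $A$ and $B$ be Villadsen algebras over $X$ with finite non-zero radius of comparison. Then $A\cong B$ if, and only if,
$$\Kzero(A)\cong\Kzero(B)\quad\textrm{and}\quad\rc(A)=\rc(B).$$
\end{thm}

For spheres, tori, and all other closed orientable manifolds, the radius of comparison is not needed.

\begin{thm}[Theorem \ref{K-only}]\label{intro-2}
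Assume that the reduced rational \v{C}ech cohomology of $X$ is non-zero and vanishes in large degrees. Let $A$ and $B$ be Villadsen algebras over $X$ with non-zero radius of comparison. Then $A\cong B$ if, and only if, $\Kzero(A)\cong\Kzero(B)$.
\end{thm}

The reason is a rigidity which is absent for contractible seeds: the order on $\Kzero$ remembers the numbers and multiplicities of the coordinate projections, up to intertwining. For instance, algebras over $S^2$ with multiplicity one are classified by a real number and \emph{two} supernatural numbers, one for the matrix sizes and one for the dimensions (Corollary \ref{mult-one}).

One would like Theorem \ref{intro-1} to hold with no condition on $\Kred^*(X)$. This is false.

\begin{thm}[Theorem \ref{counter}]\label{intro-3}
There is a connected four-dimensional finite complex which is the seed of continuum many pairwise non-isomorphic Villadsen algebras with the same Elliott invariant, the same finite non-zero radius of comparison, and the same comparison radius function.
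\end{thm}

Hirshberg and Phillips (\cite{HP}) earlier found uncountably many simple AH algebras with the same Elliott invariant and radius of comparison, by merging two Villadsen systems. Those are distinguished by the radii of comparison of their corners. Elliott and Niu (\cite{EN-II}) introduced the comparison radius function, and used it to distinguish algebras with different seeds. Theorem \ref{intro-3} requires a new invariant, the support of a $\Kzero$-class in the trace simplex.

The Chern class obstruction used throughout is Villadsen's. The intertwining in Sections \ref{sec-uniq} and \ref{sec-iso} is modelled on that of \cite{ELN}. The main new arguments are in Sections \ref{sec-chern} and \ref{sec-torsion}.

\section{Villadsen algebras over $X$}\label{sec-constr}

A unital homomorphism $\Mat_m(\Cont(Y))\to\Mat_{mn}(\Cont(Z))$ is \emph{diagonal} if it has the form $f\mapsto\mathrm{diag}\{f\circ\lambda_1,\dots,f\circ\lambda_n\}$. The maps $\lambda_k\colon Z\to Y$ are its \emph{eigenvalue maps}. Their order matters only up to a permutation unitary.

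Fix positive integers $d_1$, $m_1$ and, for each $i\geq1$, positive integers $c_i$, $k_i$, $s_{i,1},\dots,s_{i,c_i}$. Put
$$n_i=s_{i,1}+\cdots+s_{i,c_i},\quad d_{i+1}=c_id_i,\quad m_{i+1}=(n_i+k_i)m_i,\quad A_i=\Mat_{m_i}(\Cont(X^{d_i})).$$
Let $\phi_i\colon A_i\to A_{i+1}$ be diagonal, with eigenvalue maps the coordinate projections $\pi_k\colon(X^{d_i})^{c_i}\to X^{d_i}$, the $k$th repeated $s_{i,k}$ times, and $k_i$ constant maps. Write $\phi_{i,j}\colon A_i\to A_j$ for the compositions. We require that, for each $i$, the values of the constant eigenvalue maps of the $\phi_{i,j}$, $j>i$, be dense in $X^{d_i}$. The limit $A$ is a Villadsen algebra over $X$, and we regard each $A_i$ as a subalgebra of $A$. The data of a second algebra $B$ will carry primes.

Let $\mathfrak m(A)$ and $\mathfrak d(A)$ be the supernatural numbers $\mathrm{lcm}(m_i)$ and $\mathrm{lcm}(d_i)$, and put
$$\gamma=\gamma(A)=\lim_{i\to\infty}\frac{d_i}{m_i},\qquad\theta_i=\frac{\gamma m_i}{d_i}.$$
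For now these are attached to the inductive sequence rather than to the algebra.

The radius of comparison $\rc(A)$ (\cite{Toms-RC}) is the infimum of the $r>0$ such that, for $a,b\in\Mat_\infty(A)^+$, the inequalities $\dt(a)+r<\dt(b)$, $\tau\in\T(A)$, imply $a\precsim b$. If $\gamma=0$, then the system has mean dimension zero and $\rc(A)=0$ (\cite[Theorem 3.4]{ELN}, \cite{Niu}). \emph{We therefore assume from now on that $\gamma>0$.} Then $d_i\to\infty$, and $\theta_i$ increases strictly to $1$.

Call the factors of $X^{d_j}=(X^{d_i})^{d_j/d_i}$ \emph{blocks}. The block projections, counted once each, make up the proportion $\theta_i/\theta_j>\theta_i$ of the eigenvalue maps of $\phi_{i,j}$.

Since $X$ is connected, $\Kzero(A_i)=\Int\oplus\Kred^0(X^{d_i})$, and
$$\Kzero(A)=G(A)\oplus H(A),\qquad G(A)=\bigcup_i m_i^{-1}\Int,\qquad H(A)=\varinjlim\Kred^0(X^{d_i}).$$
An element $z\in H(A)$ is represented by classes $z_i$, for large $i$, with $z_{i+1}=\sum_ks_{i,k}\pi_k^*z_i$. As $z_i$ is pulled back from a finite complex, there is $R$ such that $R+nz_i\geq0$ for all $n\in\Int$. So every state vanishes on $H(A)$, and the projection $\rho$ onto $G(A)$ is the only state. In particular, $\Kzero(A)$ determines $\mathfrak m(A)$.

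We shall use three standard facts. For $t\in X^{d_j}$, let $\tr_t$ be the tracial state of $A_j$ at $t$.
\begin{enumerate}
\item[(F1)] Given $t_j\in X^{d_j}$ for infinitely many $j$, a subsequence of $(\tr_{t_j})$ converges on $\bigcup_iA_i$ to a tracial state of $A$. We call it a \emph{limit trace} of $(t_j)$.
\item[(F2)] If $a,b\in\Mat_\infty(A_i)^+$ and $a\precsim b$ in $A$, then for each $\delta>0$ we have $(a-\delta)_+\precsim b$ in $A_j$ for large $j$.
\item[(F3)] Let $W\subseteq\T(A)$ be closed, let $g$ be a continuous function on $W$, and let $b\in\Mat_\infty(A)^+$ satisfy $g(\tau)<\dt(b)$ on $W$. Then some $\Mat_\infty(A_i)$ contains a positive contraction $b'\precsim b$ with $g(\tau)<\tau(b')$ on $W$.
\end{enumerate}
To see (F3), use compactness to find $\delta>0$ with $g(\tau)<\dt((b-3\delta)_+)$ on $W$. Choose $b_1\in\Mat_\infty(A_i)^+$ with $\norm{b-b_1}<\delta$, and put $b'=f_\delta(b_1)$. Here $f_\delta$ is $0$ on $[0,\delta]$, is $1$ on $[2\delta,\infty)$, and is linear in between.

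\section{Radius of comparison}

For solid $X$, one has $\rc(A)=\frac12\gamma(A)\dim X$ (\cite[Theorem 3.4]{ELN}). In general, $\rc(A)$ is half the mean dimension, by the recent preprint \cite{EN-md}. We need only the following proportionality, which has a direct proof.

\begin{thm}\label{rc-prop}
If $A$ and $B$ are Villadsen algebras over $X$, then $\rc(A)/\gamma(A)=\rc(B)/\gamma(B)$ in $[0,\infty]$.
\end{thm}

\begin{proof}
Let $0<r<\rc(A)$. By symmetry, it is enough to show that $\rc(B)\geq r\gamma'/\gamma$.

Choose $a_0\not\precsim b_0$ with $\dt(a_0)+r<\dt(b_0)$ for all $\tau$, and $\delta_0>0$ with $(a_0-3\delta_0)_+\not\precsim b_0$. Let $a_1$ be a positive element at a finite stage with $\norm{a_0-a_1}<\delta_0$, and put $a=(a_1-2\delta_0)_+$. Then $a\not\precsim b_0$. By (F3), there is a positive contraction $b_1\precsim b_0$ at a finite stage with $\tau(f_{\delta_0}(a_1))+r<\tau(b_1)$ on $\T(A)$. By (F1), the same inequality holds for every $\tr_t$ at all late stages $i$. So $\rank a+rm_i<\rank b_1$ everywhere on $X^{d_i}$.

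At any later stage $i_0$, the point evaluations give $b_1$ a non-zero constant summand. Thus $b_1$ is Cuntz equivalent to $b\oplus e$, where $e$ is a constant projection of rank one over $X^{d_{i_0}}$. Its trace $\eps=1/m_{i_0}$ is as small as we like. Choose $K$ with $a,b\in\Mat_K(A_{i_0})$, and $\delta>0$ such that
\begin{equation}\label{fail}
\tilde a:=(a-\delta)_+\not\precsim b\oplus e\quad\textrm{in }A.
\end{equation}
Fix any $i\geq i_0$ with $K(1-\theta_i)<\eps/2$. Regard $a,\tilde a,b$ as matrices of size $Km_i$ over $X^{d_i}$, so that $\rank a+(r-\eps)m_i\leq\rank b$. We claim that
$$\rc(B)\geq(r-\eps)\theta_i\gamma'/\gamma.$$
The theorem follows on letting $i\to\infty$ and then $\eps\to0$.

Suppose that the claim is false. Write $a^{[N]}=\bigoplus_{k=1}^Na\circ\pi_k$, a matrix over $(X^{d_i})^N$. Put $l=\lfloor d_j'/d_i\rfloor$, so that $lm_i/m_j'\to\theta_i\gamma'/\gamma$ as $j\to\infty$. Choose $j$ with
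$$(r-\eps)lm_i/m_j'>\rc(B)\quad\textrm{and}\quad K(1/\theta_j'-1)<\eps/2.$$
Regarded as elements of $\Mat_\infty(B_j)$, the matrices $a^{[l]}$ and $b^{[l]}$ satisfy $a^{[l]}\precsim b^{[l]}$ in $B$. Hence $\tilde a^{[l]}\precsim b^{[l]}$ in some $B_k$.

Put $N=ld_k'/d_j'$. In $B_k$, the element $b^{[l]}$ is the direct sum of a copy of $b^{[N]}$ and $N(\theta_k'/\theta_j'-1)$ further matrices of size $Km_i$. The same holds for $\tilde a^{[l]}$. Fixing the unused coordinates, we obtain
\begin{equation}\label{packet}
\tilde a^{[N]}\precsim b^{[N]}\oplus1_R\quad\textrm{over }(X^{d_i})^N,\qquad\textrm{where }R\leq\eps m_iN/2.
\end{equation}

For $n>i$, the eigenvalue maps of $\phi_{i,n}$ include $q=\lfloor d_n/(Nd_i)\rfloor$ disjoint groups of $N$ distinct block projections, and $qNm_i/m_n\to\theta_i$. Apply \eqref{packet} to each group, and dominate the remaining summands of $\tilde a$ by identity matrices. For large $n$ this gives $\tilde a\precsim b\oplus1_{R'}$ in $A_n$, with
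$$R'=qR+K(m_n-qNm_i)\leq\eps m_n.$$
This contradicts \eqref{fail}.
\end{proof}

\section{Multiplicities and Chern classes}\label{sec-chern}

\subsection{The multiplicity cone}
Consider the convolution algebra $\ell^1(\Ratn_{>0})$ of the multiplicative group $\Ratn_{>0}$, with point masses $\delta_s$. Let $\mathcal P$ be the set of its finitely supported elements with values in $\{0,1,2,\dots\}$. Let $\mathcal L$ be the unital Banach algebra of those $f$ which are supported on the positive integers and satisfy $\norm f:=\sum_ss|f(s)|<\infty$. Put $|f|=\sum_s|f(s)|$. Both $|\cdot|$ and $\norm\cdot$ are multiplicative on non-negative functions.

Put $P_i=\sum_k\delta_{s_{i,k}}$ and $P_{i,j}=P_i*\cdots*P_{j-1}$. Then $P_{i,j}(s)$ is the number of block projections which have multiplicity $s$ in $\phi_{i,j}$. Since $P_i(1)\geq2c_i-n_i$,
$$\Bigl\Vert\frac{P_i}{n_i+k_i}-\delta_1\Bigr\Vert\leq2\Bigl(1-\frac{P_i(1)}{n_i+k_i}\Bigr)\leq4\Bigl(1-\frac{c_i}{n_i+k_i}\Bigr).$$
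The right side is summable, as $\gamma>0$. So $\nu_i:=\lim_jP_{i,j}/m_j$ exists in $\mathcal L$, and
\begin{equation}\label{nu}
\nu_i=P_{i,j}*\nu_j,\qquad|\nu_i|=\gamma/d_i,\qquad m_i\norm{\nu_i}<1,\qquad m_i\nu_i\to\delta_1.
\end{equation}
In particular, $\nu_i$ is invertible in $\mathcal L$ for large $i$.

\begin{defn}
The \emph{multiplicity cone} is the increasing union
$$\mathcal M(A)=\bigcup_i\mathcal P*\nu_i\subseteq\ell^1(\Ratn_{>0}).$$
\end{defn}

\subsection{The Chern degree}
A connected metrizable compact space $Y$ is an inverse limit of connected finite complexes, and both K-theory and \v{C}ech cohomology are continuous. Hence the total Chern class
$$\mathrm c(z)=\exp\Bigl(\sum_{k\geq1}(-1)^{k-1}(k-1)!\,\mathrm{ch}_k(z)\Bigr)$$
is an isomorphism of $\Kred^0(Y)\otimes\Ratn$ onto the multiplicative group $1+\bigoplus_{k\geq1}\Coh^{2k}(Y;\Ratn)$. Write $\mathrm c_k(z)$ for its component in $\Coh^{2k}$, and let $\deg z$ be the largest $k\geq0$ with $\mathrm c_k(z)\neq0$. As $\mathrm c(uz)$ is a polynomial in $u\in\Ratn$, the function $u\mapsto\deg(uz)$ is bounded, and equals its maximum outside a finite set.

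By the K\"unneth theorem, the degrees of classes pulled back from different factors of a product add. So, for $z\in H(A)\otimes\Ratn$ represented at the stage $i$,
\begin{equation}\label{D}
D_A(z):=\lim_{j\to\infty}\frac{\deg z_j}{m_j}=\sum_s\nu_i(s)\deg(sz_i).
\end{equation}
The Chern classes of a bundle vanish above its rank. Therefore
\begin{equation}\label{obstruction}
g\in G(A),\ z\in H(A),\ g+z\geq0\quad\Longrightarrow\quad D_A(z)\leq g.
\end{equation}
Positivity is subject to other obstructions as well. Nevertheless, the order determines $D_A$. The reason is that the Chern classes of bundles of a given rank are Zariski dense, which follows from the next lemma. The lemma is standard obstruction theory (compare \cite{Le}).

\begin{lem}\label{lattice}
Let $Y$ be a connected finite complex and let $r\geq1$. There is $N\geq1$ such that, for all $a_k\in\Coh^{2k}(Y;\Int)$, $1\leq k\leq r$, some bundle of rank $r$ over $Y$ has the Chern classes $Na_1,\dots,Na_r$.
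\end{lem}

\begin{proof}
Let $Z$ be a CW model of $\prod_{k\leq r}K(\Int,2k)$, and let $[N]\colon Z\to Z$ be a cellular map representing multiplication by $N$. The Chern classes define a map $BU(r)\to Z$ which is a rational equivalence and an isomorphism on $\pi_2$. So its homotopy fibre $F$ is simply connected and has finite homotopy groups. It is enough to show that, for each $n$, some $[N]$ lifts to $BU(r)$ over the $n$-skeleton of $Z$.

Given such a lift, let $o$ be its obstruction class in the finite group $\Coh^{n+1}(Z;\pi_nF)$. The telescope of the maps $[2],[3],\dots$ is $\prod_{k\leq r}K(\Ratn,2k)$, which has no reduced cohomology with finite coefficients. So the corresponding inverse sequence of finite groups has limit zero, and hence $[M]^*o=0$ for some $M\geq1$. By naturality of the obstruction, $[NM]$ lifts over the $(n+1)$-skeleton.
\end{proof}

\begin{thm}\label{degree}
If $\kappa\colon\Kzero(A)\to\Kzero(B)$ is an isomorphism of order-unit groups, then $D_B(\kappa z)=D_A(z)$ for all $z\in H(A)\otimes\Ratn$.
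\end{thm}

\begin{proof}
As $\rho\circ\kappa=\rho$, the map $\kappa$ carries $H(A)$ onto $H(B)$. As it preserves the unit, $\kappa(g)-g$ is a torsion element of $H(B)$ for each $g\in G(A)$.

Let $z$ be represented at the stage $i$, and put $r=\deg z_i$. We shall show that $D_B(\kappa z)\leq r/m_i$. Letting $i\to\infty$ and using symmetry then finishes the proof.

We may assume that $r\geq1$. Choose a connected finite complex $Y$ and a map $X^{d_i}\to Y$ such that $\mathrm c(z_i)$ is the pull-back of $1+a^0$ for some
$$a^0\in V:=\bigoplus_{k=1}^r\Coh^{2k}(Y;\Ratn).$$
Since $\Kred^0(Y)\otimes\Ratn$ is finite dimensional, its map into $H(B)\otimes\Ratn$ induced by $\kappa$ lifts to a linear map $L$ into some $\Kred^0(X^{d_j'})\otimes\Ratn$. The map
$$\Phi(a)=L(\mathrm c^{-1}(1+a)),\quad a\in V,$$
is polynomial, and $\Phi(a^0)$ represents $\kappa z$. By Lemma \ref{lattice}, there is a lattice $\Gamma$ spanning $V$ such that $1+a$ is the Chern class of a bundle of rank $r$ whenever $a\in\Gamma$. The class of this bundle is sent to a positive element of $\Kzero(B)$ with state $r/m_i$. So, by \eqref{obstruction},
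\begin{equation}\label{on-lattice}
D_B(\Phi(a))\leq r/m_i,\quad a\in\Gamma.
\end{equation}

Suppose that $D_B(\Phi(a^0))>r/m_i$. Put $r_s=\deg(s\Phi(a^0))$, and choose a finite set $S$ with $\sum_{s\in S}\nu_j'(s)r_s>r/m_i$. For $s\in S$, choose a linear functional $\ell_s$ which is non-zero on $\mathrm c_{r_s}(s\Phi(a^0))$. The polynomial
$$a\mapsto\prod_{s\in S}\ell_s\bigl(\mathrm c_{r_s}(s\Phi(a))\bigr)$$
is non-zero at $a^0$, and hence is non-zero at some $a\in\Gamma$. For this $a$ we have $\deg(s\Phi(a))\geq r_s$ for all $s\in S$. By \eqref{D}, this contradicts \eqref{on-lattice}.
\end{proof}

\subsection{Recovering the multiplicities}
The multiplicities can be read from the way the degree drops along the rational multiples of a class.

\begin{thm}\label{rigid}
Assume that $\widetilde\Coh^*(X;\Ratn)\neq0$ and $\Kzero(A)\cong\Kzero(B)$. Then $\mathcal M(A)=\mathcal M(B)$. If, in addition, $\Coh^*(X;\Ratn)$ vanishes in large degrees, then $\gamma(A)=\gamma(B)$.
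\end{thm}

\begin{proof}
The space $X^2$ has a non-zero rational cohomology class of positive even degree. This class is nilpotent, and its last non-zero power is a class $\omega\in\Coh^{2h}(X^2;\Ratn)$ with $h\geq1$ and $\omega^2=0$. Let $\Sigma$ be the set of $k\geq1$ such that $\Coh^{2k}(X^d;\Ratn)\neq0$ for some $d$, and put $e=\gcd\Sigma$. The set $\Sigma$ contains $h$ and is closed under addition, so it contains all large multiples of $e$.

For $z\in H(A)\otimes\Ratn$, define
$$\Delta_z(t)=\sup_{u\in\Ratn_{>0}}D_A(uz)-D_A(z/t),\quad t\in\Ratn_{>0}.$$
If $\kappa$ is the given isomorphism, then $\Delta_{\kappa z}=\Delta_z$ by Theorem \ref{degree}.

Represent $z$ by $z_i$, and put $g=\max_u\deg(uz_i)$ and $f(t)=g-\deg(z_i/t)$. All degrees are multiples of $e$, so $f\in e\mathcal P$. By \eqref{D}, the supremum above is $g|\nu_i|$, attained for all large $u$. Hence
\begin{equation}\label{defect}
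\Delta_z(t)=\sum_s\nu_i(s)f(t/s)=(f*\nu_i)(t).
\end{equation}
In particular, $\Delta_z\in e\mathcal M(A)$. The same applies to $B$.

We now find $z$ with $f=e\delta_1$. Choose $n\geq2$ with $(2n-2)h-e\in\Sigma$, and a non-zero class $\zeta$ of twice this degree on a power of $X$. For large $i$, place $\zeta$ and copies $\omega_1,\dots,\omega_{2n}$ of $\omega$ on disjoint sets of coordinates of $X^{d_i}$. Put
$$a=\omega_1\cdots\omega_n,\qquad b=\omega_{n+1}\cdots\omega_{2n},\qquad w=\omega_1\omega_{n+1}\zeta.$$
Then $ab\neq0$ and $w\neq0$, while $a^2=b^2=w^2=aw=bw=0$. Define $z_i$ by $\mathrm c(z_i)=1+a+b+w$. We have
$$\mathrm c(uz_i)=1+u(a+b+w)+u(u-1)ab.$$
Thus $\deg(uz_i)=2nh$ for positive $u\neq1$, and $\deg z_i=2nh-e$. By \eqref{defect},
$$e\nu_i=\Delta_z=\Delta_{\kappa z}\in e\mathcal M(B).$$
So $\nu_i\in\mathcal M(B)$ for all large $i$, and $\mathcal M(A)\subseteq\mathcal M(B)$. The other inclusion follows by symmetry.

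Finally, suppose that there is a largest $q$ with $\Coh^q(X;\Ratn)\neq0$. By \eqref{D}, $D_A\leq|\nu_i|qd_i/2=q\gamma/2$. On the other hand, $X^{d_i}$ has a non-zero class $v$ of degree $2q\lfloor d_i/2\rfloor$. If $\mathrm c(z_i)=1+v$, then $D_A(z)\geq q\lfloor d_i/2\rfloor\gamma/d_i$. Hence $\sup D_A=q\gamma(A)/2$, and Theorem \ref{degree} gives $\gamma(A)=\gamma(B)$.
\end{proof}

\section{A uniqueness theorem}\label{sec-uniq}

This section puts Theorems 5.1 and 7.5 of \cite{ELN} in the form which we need.

\begin{lem}\label{exchange}
Let $Y$ be a connected compact metric space, let $\mathcal F\subseteq\Mat_m(\Cont(Y))$ be finite, and let $\eps>0$. There is a finite list $E$ of points of $Y$ with the following property. Let $Z$ be compact and metrizable, let $\lambda,\lambda'\colon Z\to Y$ be continuous, and assume that both maps are constant or that $Y$ is K-contractible. Then the diagonal maps with eigenvalue maps $(\lambda,E)$ and $(\lambda',E)$ are unitarily equivalent to within $\eps$ on $\mathcal F$.
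\end{lem}

\begin{proof}
Consider first constant maps, with values $y$ and $y'$. Choose $\eta>0$ such that the elements of $\mathcal F$ vary by less than $\eps$ over distances less than $2\eta$. Let the open $\eta$-balls about the points of $E$ cover $Y$. By connectedness, there are distinct $y_1,\dots,y_n\in E$ such that consecutive terms of $y,y_1,\dots,y_n,y'$ are less than $2\eta$ apart. Shifting along this chain gives the required permutation unitary.

Now let $Y$ be K-contractible. The stable uniqueness theorem \cite[Theorem 7.5]{ELN} gives the following. Fix a finite subset of $\Cont(Y)$, a tolerance, and an order-preserving map $\Delta\colon\Cont(Y)^+\setminus\{0\}\to(0,\infty)$. Then there are a finite set $\mathcal H$ and an integer $M$ such that any two unital homomorphisms $\Cont(Y)\to\Cont(Z)$ become unitarily equivalent, to within the tolerance on the subset, after adding any point-evaluation map $\Theta$ of size greater than $M$ with $\tr\Theta(h)>\Delta(h)$, $h\in\mathcal H$.

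Apply this to the matrix entries of $\mathcal F$, with tolerance $\eps/m^2$ and $\Delta(h)=\frac12\int h\,d\mu$, where $\mu$ is a probability measure of full support. Take for $E$ a long list whose distribution is close to $\mu$.
\end{proof}

\begin{thm}\label{unique}
Let $\mathcal F\subseteq A_i$ be finite and let $\eps>0$. There are $i'\geq i$ and $\sigma>0$ with the following property. Let $j\geq i'$, and let $\psi,\psi'\colon A_j\to\Mat_m(\Cont(Z))$ be diagonal maps which share all but a proportion at most $\sigma$ of their eigenvalue maps. Assume that the remaining eigenvalue maps are constant, or that $X$ is K-contractible. Then $\psi$ and $\psi'$ are unitarily equivalent to within $\eps$ on $\mathcal F$.
\end{thm}

\begin{proof}
Powers of a K-contractible space are K-contractible, by the K\"unneth theorem. Apply Lemma \ref{exchange} to $X^{d_i}$, $\mathcal F$, and $\eps/3$ to obtain $E$. Any list $E'$ close enough to $E$ has the same property for $\eps$. The constant eigenvalue maps of $\phi_{i,i'}$ become dense as $i'\to\infty$, and the multiplicity of each at least doubles at every stage. So they include such a list $E'$ for some $i'$. Put $L=m_{i'}/m_i$ and $\sigma=1/(L+1)$.

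Restricted to $A_{i'}$, the maps $\psi$ and $\psi'$ have at least $L$ shared eigenvalue maps for each unshared one. So, restricted to $A_i$, they have at least one shared copy of $E'$ for each unshared eigenvalue map. Pair off the unshared maps, give each pair its own copy of $E'$, and take the direct sum of the resulting unitaries.
\end{proof}

\section{An isomorphism theorem}\label{sec-iso}

Let $f\in\mathcal P\cap\mathcal L$. Call a diagonal map $\Mat_m(\Cont(X^d))\to\Mat_{m'}(\Cont(X^{d'}))$ \emph{standard of type $f$} if its non-constant eigenvalue maps are the projections onto $|f|$ pairwise disjoint ordered $d$-element sets of coordinates, $f(s)$ of them with multiplicity $s$. Such a map exists if
\begin{equation}\label{room}
m\mid m',\qquad|f|d\leq d',\qquad\norm fm\leq m'.
\end{equation}
Call $|f|m/m'$ its \emph{efficiency}. Compositions of standard maps are standard; the types convolve and the efficiencies multiply. The map $\phi_{i,j}$ has type $P_{i,j}$ and efficiency greater than $\theta_i$.

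Consider two standard maps with the same domain and codomain. By permuting the coordinates of $X^{d'}$ in one of them, we can make them share a proportion of their eigenvalue maps at least equal to the smaller efficiency. If the types agree, we can make them share all the non-constant ones.

\begin{thm}\label{iso}
Let $A$ and $B$ be Villadsen algebras over $X$ with $\mathfrak m(A)=\mathfrak m(B)$ and $\gamma(A)=\gamma(B)>0$. Assume that
\begin{enumerate}
\item[(a)] $\mathcal M(A)=\mathcal M(B)$, or
\item[(b)] $X$ is K-contractible.
\end{enumerate}
Then $A\cong B$.
\end{thm}

\begin{proof}
Discarding finitely many stages, we may assume that all $\nu_i$ and $\nu_j'$ are invertible in $\mathcal L$.

Fix $i$. For all large $j$ we construct a standard map $A_i\to B_j$, with efficiency tending to $\theta_i$ as $j\to\infty$. In the case (b), use the type $\lfloor d_j'/d_i\rfloor\delta_1$. Since $\theta_i<1$, it satisfies \eqref{room} for large $j$.

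In the case (a), for all large $j$ there is $f\in\mathcal P$ with
\begin{equation}\label{type}
\nu_i=f*\nu_j'.
\end{equation}
Then $f=\nu_i*(\nu_j')^{-1}\in\mathcal L$. By \eqref{nu}, $|f|=d_j'/d_i$, and
$$\frac{\norm fm_i}{m_j'}=\frac{m_i\norm{\nu_i}}{m_j'\norm{\nu_j'}}\longrightarrow m_i\norm{\nu_i}<1.$$
So \eqref{room} holds for large $j$, and we use the type $f$. In both cases, maps from the stages of $B$ to those of $A$ are obtained in the same way.

Write $C^r=A$ for odd $r$ and $C^r=B$ for even $r$, and use $\phi$ and $\theta$ for both sequences. Starting with $i_1=1$, we shall choose indices $i_r\leq j_r$, maps $\alpha_r\colon C^r_{j_r}\to C^{r+1}_{i_{r+1}}$ as above, and unitaries $u_r\in C^{r+1}_{i_{r+1}}$. We then put
$$\psi_r=\mathrm{ad}(u_r)\circ\alpha_r\circ\phi_{i_r,j_r}.$$

At the step $r$, the index $i_r$ is known. Choose a finite set $\mathcal F_r\subseteq C^r_{i_r}$ containing $\psi_{r-1}(\mathcal F_{r-1})$ and $\mathcal F_{r-2}$, when these are defined, and the first $r$ terms of a fixed dense sequence in each $C^r_i$, $i\leq i_r$. Theorem \ref{unique}, applied to $(\mathcal F_r,2^{-r})$, gives $i'$ and $\sigma$. Choose $\sigma_r\in(0,\sigma/3]$, with $\sigma_r\leq\sigma_{r-1}$ if $r\geq2$, and $j_r\geq i'$ with $\theta_{j_r}>1-\sigma_r$. Then choose $i_{r+1}>j_1,\dots,j_r$ and $\alpha_r$ such that both $\theta_{i_{r+1}}$ and the efficiency of $\alpha_r$ exceed $1-\sigma_r$.

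Put $u_1=1$. For $r\geq2$, compare the standard maps
$$\alpha_r\circ\phi_{i_r,j_r}\circ\alpha_{r-1}\quad\textrm{and}\quad\phi_{j_{r-1},i_{r+1}}.$$
Both have efficiency greater than $1-3\sigma_{r-1}$. In the case (a), by \eqref{nu} and \eqref{type}, both types $g$ satisfy $\nu_{j_{r-1}}=g*\nu_{i_{r+1}}$ in the system $C^{r-1}$, so the types are equal. Thus, after a permutation of the coordinates in the codomain of $\alpha_r$, Theorem \ref{unique} applies. It gives $u_r$ such that
$$\norm{\psi_r\circ\psi_{r-1}(a)-\phi_{i_{r-1},i_{r+1}}(a)}<2^{-(r-1)},\quad a\in\mathcal F_{r-1}.$$
The maps $\psi_r$ form an approximate intertwining, and $A\cong B$ by \cite[Theorems 2.1 and 2.2]{Ell}.
\end{proof}

\begin{thm}\label{main}
Assume that $\Kred^*(X)$ is zero or contains an element of infinite order. Let $A$ and $B$ be Villadsen algebras over $X$ with finite non-zero radius of comparison. Then $A\cong B$ if, and only if, $\Kzero(A)\cong\Kzero(B)$ and $\rc(A)=\rc(B)$.
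\end{thm}

\begin{proof}
Assume that the invariants agree. Then $\mathfrak m(A)=\mathfrak m(B)$, and $\gamma(A)=\gamma(B)$ by Theorem \ref{rc-prop}. If $\Kred^*(X)=0$, apply Theorem \ref{iso}(b). Otherwise the Chern character shows that $\widetilde\Coh^*(X;\Ratn)\neq0$, and Theorems \ref{rigid} and \ref{iso}(a) apply. The converse is clear.
\end{proof}

\begin{thm}\label{K-only}
Assume that $\widetilde\Coh^*(X;\Ratn)$ is non-zero and vanishes in large degrees. For Villadsen algebras $A$ and $B$ over $X$ with non-zero radius of comparison, the following are equivalent:
\begin{enumerate}
\item $A\cong B$;
\item $\Kzero(A)\cong\Kzero(B)$;
\item $\mathfrak m(A)=\mathfrak m(B)$, $\gamma(A)=\gamma(B)$, and $\mathcal M(A)=\mathcal M(B)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Theorem \ref{rigid} shows that (2) implies (3), and Theorem \ref{iso} that (3) implies (1).
\end{proof}

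\begin{cor}\label{mult-one}
In Theorem \ref{K-only}, assume that all coordinate projections have multiplicity one. Then $(\mathfrak m,\mathfrak d,\gamma)$ is a complete isomorphism invariant.
\end{cor}

\begin{proof}
Here $\nu_i=(\gamma/d_i)\delta_1$. So, when $\gamma(A)=\gamma(B)$, the inclusion $\mathcal M(A)\subseteq\mathcal M(B)$ means that each $d_i$ divides some $d_j'$.
\end{proof}

\begin{rem}
The number $\mathfrak d$ is not determined by the other two. Fix $\gamma\in(0,1)$ and an infinite supernatural number $\mathfrak d$. Put $d_1=m_1=1$, let $(d_i)$ increase to $\mathfrak d$ fast enough, and let $m_{i+1}$ be the largest multiple of $im_i$ strictly below $d_{i+1}/\gamma$. With the seed $S^2$ and multiplicity one, this gives continuum many non-isomorphic algebras with $\rho(\Kzero)=\Ratn$ and radius of comparison $\gamma$.
\end{rem}

\section{Let the K-theory be torsion}\label{sec-torsion}

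We shall prove the following theorem.

\begin{thm}\label{counter}
There are a connected four-dimensional finite complex $X$ and Villadsen algebras $A^\omega$, $\omega\in\{0,1\}^{\mathbb N}$, with seed $X$, which fall into continuum many isomorphism classes, but have the same Elliott invariant, the same finite non-zero radius of comparison, and the same constant comparison radius function.
\end{thm}

In this example, the ordered $\Kzero$-group depends only on the separate distributions of the multiplicities modulo $4$ and modulo $9$. The algebra also detects their correlation.

\subsection{The algebras}
Let $C$ be the closed unit ball of $\mathbb C^2$, with boundary points identified when they differ by a sixth root of unity. This is the $4$-skeleton of the lens space $S^\infty/\Int_6$. Its open $4$-cell is dense, and
$$\Coh^*(C;\Int)=\Int[u]/(6u,u^3),\qquad u=\mathrm c_1(L),$$
for a line bundle $L$. So $\mathrm K^1(C)=0$ and $\Kred^0(C)$ has order $36$. Put $\xi=[L^2]-1$ and $\eta=[L^3]-1$. From $(1+\xi)^3=(1+\eta)^2=1$ and $\xi^3=\eta^3=0$ we get $3\xi=0$ and $4\eta=0$.

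Let $X=C_+\vee C_-$ be two copies of $C$ joined at their $0$-cells. Define $x,y\in\Kred^0(X)$ by
$$x|_{C_+}=\eta,\quad x|_{C_-}=0,\qquad y|_{C_+}=-\xi,\quad y|_{C_-}=\xi.$$
By the universal coefficient theorem, $36$ annihilates the identity of $\Cont_0(X\setminus\{\mathrm{pt}\})$ in KK-theory. Splitting off one factor at a time, we see that $36\,\Kred^*(X^d)=0$ for every $d$.

Define $A^\omega$ by $d_1=m_1=1$, $c_i=4^i$, $k_i=1$, and
$$(s_{i,1},s_{i,2})=\begin{cases}(37,8),&\omega_i=0,\\(17,28),&\omega_i=1,\end{cases}\qquad s_{i,k}=1\quad(k\geq3),$$
with any evaluation points satisfying the density condition. Modulo $4$, both pairs are $(1,0)$. Modulo $9$, they are $(1,-1)$ and $(-1,1)$.

The numbers $n_i+k_i=4^i+44$ do not depend on $\omega$, and so neither do $G=G(A^\omega)$ and $\gamma>0$. Since $12$ divides $4^i+44$, we have
\begin{equation}\label{canonical}
G=36\,\Kzero(A^\omega).
\end{equation}

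Call a block of $X^{d_j}=(X^{d_i})^{d_j/d_i}$ \emph{simple} if its projection has multiplicity one in $\phi_{i,j}$. Put
$$\beta_i=1-\prod_{l\geq i}\frac{4^l-2}{4^l+44}.$$
Then $\beta_i$ decreases to $0$. The simple blocks account for a proportion at least $1-\beta_i$, both of the blocks and of the eigenvalue maps of $\phi_{i,j}$.

The comparison radius function of \cite{EN-II} is the lower envelope of the continuous affine functions $g$ on $\T(A)$ such that the inequalities $\dt(a)+g(\tau)<\dt(b)$, $\tau\in\T(A)$, imply $a\precsim b$.

\begin{lem}\label{same}
The algebras $A^\omega$ have isomorphic Elliott invariants. Their radius of comparison is $2\gamma$, and their comparison radius function is the constant $2\gamma$.
\end{lem}

\begin{proof}
As $X$ is solid, $\rc(A^\omega)=2\gamma$. A Villadsen algebra with non-zero radius of comparison has the Poulsen simplex as its trace simplex (\cite[Theorem 4.5]{ELN}), and this simplex is unique (\cite{LOS}). Since $\Kzero$ has only one state, the pairing carries no further information.

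We compare the K-groups. Let $Y$ be a connected finite complex with $\widetilde\Coh^*(Y;\Ratn)=0$, and let $Z$ be simply connected and of finite type. The fracture theorem (\cite[Chapter II, \S5]{HMR}) then says that localization at the primes $\ell$ gives a bijection $[Y,Z]\to\prod_\ell[Y,Z_{(\ell)}]$. Apply this to $Y=X^d$, with $Z=BU(r)$ and $Z=BU$. It follows that, for $z\in\Kred^0(X^d)$ with $2$-primary and $3$-primary parts $z'$ and $z''$,
\begin{equation}\label{fracture}
r+z\geq0\quad\Longleftrightarrow\quad r+z'\geq0\ \textrm{ and }\ r+z''\geq0.
\end{equation}

Given $\omega$ and $\omega'$, define coordinate permutations $\sigma_i$ of $X^{d_i}$ as follows. Let $\sigma_1$ be the identity. Let $\sigma_{i+1}$ apply $\sigma_i$ to each block, and also interchange the first two blocks if $\omega_i\neq\omega_i'$. Let $\kappa_i$ be the automorphism of $\mathrm K^*(X^{d_i})$ which is the identity on $\Int$ and on the $2$-primary part, and is $\sigma_i^*$ on the $3$-primary part. By \eqref{fracture}, it is an order isomorphism on $\mathrm K^0$. By the congruences modulo $4$ and $9$, the maps $\kappa_i$ intertwine the two inductive sequences. So the Elliott invariants agree.

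Constants greater than $2\gamma$ guarantee comparison. It remains to show that a continuous affine function $g$ with $g(\tau_0)<2\gamma$ for some $\tau_0$ does not. We use the usual sphere argument, as in \cite{ELN} and \cite{EN-II}. Choose a real function $f\in\Cont(X^{d_{i_0}})$, for some $i_0$, and $\delta\in(0,1)$, with $g(\tau)<\tau(f)$ for all $\tau$ and $\tau_0(f)<2\gamma-3\delta$. Fix an integer $K\geq\norm f_\infty+4$, and $i\geq i_0$ with $1/m_i<\delta$ and $K\beta_i<\delta$.

The non-empty open set $\{t\in X^{d_i}:\tr_t(f)<2\gamma-3\delta\}$ contains a sphere $S$ of dimension $4d_i-2$. Choose a projection $p\in\Mat_{Km_i}(\Cont(S))$ of rank $2d_i-1$ with non-zero top Chern class. Extend it to $b\in\Mat_K(A_i)^+$, invertible off $S$. Then $\dt(b)\geq\tau(f)+2\delta>g(\tau)+2\delta$ for all $\tau$. But, over $S^{d_j/d_i}$, the element $b$ is dominated by the sum of the copies of $p$ on the simple blocks and a trivial projection of rank less than $\delta m_j$. The sum of these copies has non-zero top Chern class. So, by (F2), $b$ dominates no trivial projection with trace in $(\delta,2\delta)$.
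\end{proof}

\subsection{The support of a $\Kzero$-class}
Write $A=A^\omega$.

\begin{defn}
Let $W\subseteq\T(A)$ be closed. Call $v\in\Kzero(A)$ \emph{positive off $W$} if there are $K>0$ and projections $p,q\in\Mat_\infty(A)$ with $v=[p]-[q]$, such that $q\precsim p\oplus b$ for every $b\in\Mat_\infty(A)^+$ which satisfies $\dt(b)>K$ on $W$. For $z,z'\in H(A)$, put
\begin{align*}
N(z,W)&=\inf\{g\in G:\ g\geq0\textrm{ and }g+z\textrm{ is positive off }W\},\\
\supp(z)&=\{\tau:\ N(z,W)<\rc(A)\textrm{ for every closed neighbourhood }W\textrm{ of }\tau\},\\
I(z,z')&=\inf\{N(z,W):\ W\textrm{ is closed and disjoint from }\supp(z')\}.
\end{align*}
\end{defn}

By \eqref{canonical}, these notions are preserved by isomorphisms within our family. We shall compute $I(x,y)$.

Let $w_j(k)$ be the multiplicity of the $k$th coordinate projection $\pi_k\colon X^{d_j}\to X$ in $\phi_{1,j}$. It is $0$ or $1$ modulo $4$, and it is congruent modulo $9$ to a sign $\chi_j(k)=\pm1$. Thus
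\begin{equation}\label{xy}
x_j=\sum_{w_j(k)\textrm{ odd}}\pi_k^*x,\qquad y_j=\sum_k\chi_j(k)\pi_k^*y.
\end{equation}
There are $\prod_{i<j}(4^i-1)$ indices $k$ with $w_j(k)$ odd, and the sum of their signs is $\prod_{i<j}(4^i-1-2\omega_i)$. Let $l_j$ be the number of these indices which have sign $+1$. Then
\begin{equation}\label{lambda}
\lambda(\omega):=\lim_{j\to\infty}\frac{l_j}{m_j}=\frac\gamma2\Bigl(\prod_{i\geq1}(1-4^{-i})+\prod_{i\geq1}\bigl(1-(1+2\omega_i)4^{-i}\bigr)\Bigr).
\end{equation}

Give $X$ a metric of diameter at most $1$, and give $X^d$ the average of the coordinate metrics. Put
$$S_j=\prod_kC_{\chi_j(k)}\subseteq X^{d_j},\qquad h_j=\mathrm{dist}(\,\cdot\,,S_j).$$
The signs on a simple block are those of the stage $i$, so its projection maps $S_j$ into $S_i$.

Regard scalar functions as central elements of the building blocks. For a continuous $f\colon X^{d_i}\to[0,1]$ and $t\in X^{d_j}$, let $f^{(j)}(t)$ be the average of $f$ over the blocks of $t$. Each of $\tr_t(f)$ and $f^{(j)}(t)$ is $1-\beta_i$ times the average over the simple blocks, plus a number in $[0,\beta_i]$. When $f=h_i$, the same is true of $h_j(t)$. Hence
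\begin{equation}\label{averages}
|\tr_t(f)-f^{(j)}(t)|\leq\beta_i,\qquad|h_j(t)-h_i^{(j)}(t)|\leq\beta_i,\qquad|h_j(t)-\tr_t(h_i)|\leq\beta_i.
\end{equation}
So $h(\tau):=\lim_j\tau(h_j)$ defines a continuous function on $\T(A)$, with $|h(\tau)-\tau(h_i)|\leq\beta_i$. If $\tau$ is a limit trace of $(t_j)$, then $h_j(t_j)\to h(\tau)$ along the subsequence concerned. Put $F=h^{-1}(0)$.

\begin{lem}\label{lower}
If $W$ is closed and disjoint from $F$, then $N(x,W)\geq\lambda(\omega)$ and $N(y,W)\geq2\gamma$.
\end{lem}

\begin{proof}
By \eqref{xy}, the restriction of $x_j$ to $S_j$ is a sum of $l_j$ copies of $\eta$ on distinct coordinates, and that of $y_j$ is a sum of $d_j$ copies of $-\xi$. Now $\mathrm c(\eta)=1+3u$ and $\mathrm c(-\xi)=1-2u+4u^2$. The K\"unneth theorem, modulo $2$ and modulo $3$ respectively, gives
\begin{equation}\label{top}
\mathrm c_{l_j}(x_j|_{S_j})\neq0,\qquad\mathrm c_{2d_j}(y_j|_{S_j})\neq0.
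\end{equation}

Let $z$ be $x$ or $y$, and let $g+z$ be positive off $W$, with $p,q,K$ as in the definition. Choose $\delta>0$ with $h\geq2\delta$ on $W$, and an integer $M>K/\delta$. For any $i$ with $\beta_i<\delta$, the element $b=h_i\otimes1_M\in\Mat_M(A_i)$ satisfies $\dt(b)\geq M\tau(h_i)>K$ on $W$. So $q\precsim p\oplus b$.

We may take $p$ and $q$ at a finite stage. By (F2), this relation then holds in $A_j$ for all large $j$, and there $[p]-[q]=gm_j+z_j$. Over $S_j$, the summands of $b$ which come from simple blocks vanish. So $b\precsim1_R$ over $S_j$, with $R\leq M\beta_im_j$, and $gm_j+R+z_j$ is the class of a bundle over $S_j$. By \eqref{top}, $(g+M\beta_i)m_j$ is at least $l_j$ if $z=x$, and at least $2d_j$ if $z=y$. Let $j\to\infty$ and then $i\to\infty$.
\end{proof}

\begin{lem}\label{upper}
Let $z\in H(A)$ and let $W\subseteq\T(A)$ be closed. Suppose that, for all large $j$, there are an open set $O_j\subseteq X^{d_j}$ and an integer $r_j\geq0$ such that $r_j+z_j$ is the class of a bundle over $X^{d_j}\setminus O_j$. Assume that $r_j/m_j\to r$, and that every limit trace of points $t_j\in\overline{O_j}$ belongs to $W$. Then $N(z,W)\leq r$.
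\end{lem}

\begin{proof}
We use two facts about a compact metric space of dimension at most $n$. Stably isomorphic bundles of rank at least $n$ are isomorphic (\cite{Hus}). Positive matrix functions with $\rank a+n\leq\rank b$ everywhere satisfy $a\precsim b$ (\cite[Theorem 4.6]{Toms-CMP}). Here $n=4d_j\leq4m_j$.

Let $g\in G$ with $g>r$. Write $g+z=[p]-[q]$, with $p,q$ at a finite stage and $\rho[q]\geq4$, and put $K=\rho[q]+4$. Suppose that $\dt(b)>K$ on $W$. By (F3), there is a positive contraction $b'\precsim b$ at a finite stage with $\tau(b')>K$ on $W$. By (F1), for large $j$ we have $\rank b'>Km_j$ on $\overline{O_j}$.

So, for large $j$, we have $q\precsim b'$ over $\overline{O_j}$ and $q\precsim p$ over $X^{d_j}\setminus O_j$. By the Tietze theorem, there are $v,w\in\Mat_\infty(A_j)$ with $w^*b'w=q$ on the first set and $v^*pv=q$ on the second. Then $q\leq v^*pv+w^*b'w$ everywhere, and hence $q\precsim p\oplus b$.
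\end{proof}

To produce the bundles required in Lemma \ref{upper}, we use a general position argument. A similar device appears in \cite[Lemma 2.1]{EN-md}.

\begin{lem}\label{sections}
Let $\psi_1,\dots,\psi_M$ be sections of bundles $E_1,\dots,E_M$ over a compact space. If at least $n$ of them are non-zero at each point, then $\bigoplus_kE_k$ has a trivial sub-bundle of rank $n$.
\end{lem}

\begin{proof}
Send a polynomial $Q$ of degree less than $n$ to $(Q(1)\psi_1,\dots,Q(M)\psi_M)$. This is injective on each fibre, since a non-zero $Q$ has fewer than $n$ roots.
\end{proof}

\begin{lem}\label{support}
$\supp(y)=F$.
\end{lem}

\begin{proof}
Lemma \ref{lower} shows that $\supp(y)\subseteq F$. Let $W$ be a closed neighbourhood of $\tau_0\in F$. There are $i_0$ and a finite set $\mathcal F$ of Lipschitz functions $X^{d_{i_0}}\to[0,1]$ such that, with $\beta=\beta_{i_0}$,
$$W\supseteq\{\tau:\ |\tau(f)-\tau_0(f)|\leq5\beta,\ f\in\mathcal F\}.$$
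Indeed, a test element may be replaced by its fibrewise trace at any later stage, so the tolerance can be fixed before $i_0$. Let $M$ be a Lipschitz constant for $\mathcal F$. It is also one for all the averages $f^{(j)}$.

We first approximate $\tau_0$ by a point of some $S_i$. Choose $i_1>i_0$ with $(1+3M)\beta_{i_1}<\beta$, and let $\mu$ be the measure on $X^{d_{i_1}}$ induced by $\tau_0$. Then
$$\int h_{i_1}\,d\mu\leq\beta_{i_1},\qquad\Bigl|\int f^{(i_1)}\,d\mu-\tau_0(f)\Bigr|\leq\beta,\quad f\in\mathcal F.$$
For some large $i$, choose $t\in X^{d_i}$ such that the averages of $h_{i_1}$ and of the $f^{(i_1)}$ over the blocks of $t$ are within $\beta_{i_1}$ of these integrals. By \eqref{averages}, $h_i(t)\leq3\beta_{i_1}$. So a point $t^0\in S_i$ nearest to $t$ satisfies
\begin{equation}\label{t0}
|f^{(i)}(t^0)-\tau_0(f)|<2\beta,\quad f\in\mathcal F.
\end{equation}
Moving $t^0$ slightly, we may assume that its $k$th coordinate is in the open $4$-cell of $C_{\chi_i(k)}$ for each $k$.

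As $\dim X=4$, the classes $2\pm y$ are represented by bundles $E_\pm$ of rank two. We may take $E_\pm$ to be $L^2\oplus1$ over $C_\mp$. A nowhere zero section over $C_\mp$ extends without zeros over the $3$-skeleton of $C_\pm$, since $S^3$ is $2$-connected. It then extends radially over the $4$-cell, with a single zero at any prescribed interior point. Hence the bundle $E=\bigoplus_k\pi_k^*E_{\chi_i(k)}$ over $X^{d_i}$ has a section which vanishes only at $t^0$.

For $j>i$, put
$$O_j=\{t\in X^{d_j}:\ |f^{(j)}(t)-\tau_0(f)|<4\beta,\ f\in\mathcal F\}.$$
By \eqref{averages}, limit traces of points of the sets $\overline{O_j}$ lie in $W$. If $t\notin O_j$, then by \eqref{t0} a proportion at least $2\beta$ of the $d_j/d_i$ blocks of $t$ differ from $t^0$. So at least $\beta d_j/d_i$ simple blocks do.

The bundle $\bigoplus_k\pi_k^*E_{\chi_j(k)}$ represents $2d_j+y_j$, and has a copy of $E$ as a summand for each simple block. By Lemma \ref{sections}, it has a trivial sub-bundle of rank $\lceil\beta d_j/d_i\rceil$ off $O_j$. Lemma \ref{upper} now gives
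$$N(y,W)\leq2\gamma-\beta\gamma/d_i<2\gamma.$$
Thus $\tau_0\in\supp(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We claim that $I(x,y)=\lambda(\omega)$. Lemmas \ref{lower} and \ref{support} give $I(x,y)\geq\lambda(\omega)$.

For the other inequality, write $x=[\Lambda]-1$, where $\Lambda$ is a line bundle which is trivial over $C_-$. Choose $\delta_0>0$ and a section of $\Lambda$ with no zero at distance less than $\delta_0$ from $C_-$. Given $\delta>0$, put
$$O_j=\{t:\ h_j(t)>\delta\delta_0\},\qquad W=\{\tau:\ h(\tau)\geq\delta\delta_0\}.$$
Then $W$ is closed and disjoint from $F$, and it contains the limit traces of points of the sets $\overline{O_j}$. If $t\notin O_j$, then the section vanishes at no more than $\delta d_j$ of those coordinates of $t$ which have sign $-1$. Apply Lemma \ref{sections} to $\bigoplus_{w_j(k)\textrm{ odd}}\pi_k^*\Lambda$. By \eqref{xy}, it shows that $l_j+\lfloor\delta d_j\rfloor+x_j$ is the class of a bundle off $O_j$. Lemma \ref{upper} gives $N(x,W)\leq\lambda(\omega)+\delta\gamma$, and the claim follows.

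The set $\{I(z,z'):z,z'\in H(A^\omega)\}$ is countable, depends only on the isomorphism class of $A^\omega$, and contains $\lambda(\omega)$. By \eqref{lambda}, the function $\lambda$ takes continuum many values, because a convergent series of strictly positive terms has continuum many subsums. So there are continuum many isomorphism classes. Lemma \ref{same} completes the proof.
\end{proof}

\begin{rem}
The numbers $I(z,z')$ are defined by means of Cuntz subequivalence, so these examples do not rule out a classification by the Cuntz semigroup. Two further questions are not settled here. For which seeds with torsion K-theory does the conclusion of Theorem \ref{main} still hold? And, outside the setting of Theorem \ref{K-only}, what happens when the radius of comparison is infinite? In both situations, Theorem \ref{iso} gives a sufficient condition for isomorphism.
\end{rem}

\end{document}
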